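\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\qq}{\q_{\epsilon_1}^{n_1}\times\q_{\epsilon_2}^{n_2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the constant angle theorem]
{A Short Proof of the Constant Angle Theorem for Isoparametric
Hypersurfaces in Products of Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lima and Pipoli showed that connected isoparametric hypersurfaces of a
non-Euclidean product $\qq$ of simply connected space forms have constant
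angle function. We give a short, self-contained proof that treats all signs
of the curvatures together. One block of rows of the Jacobi determinant is
given its own time variable, and at a generic angle the determinant cannot
depend on that variable. The complex zeros of the same determinant then
yield short proofs of their two classification theorems.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of a Riemannian manifold is \emph{isoparametric} if, locally,
it and all its sufficiently close parallels have constant mean curvature.
Homogeneous hypersurfaces are the basic examples. In space forms, the
condition amounts to constancy of the principal curvatures, by work of
Cartan~\cite{cartan}; see~\cite{CR} for the resulting theory.

Here the ambient space is a product $Q_1\times Q_2$, where
$Q_i=\q_{\epsilon_i}^{n_i}$ is the simply connected space form of dimension
$n_i\ge2$ and curvature $\epsilon_i\in\R$, and
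\[
(\epsilon_1,\epsilon_2)\ne(0,0).
\]
A unit normal to a hypersurface $\Sigma$ splits along the factors as
$N=N_1+N_2$, and the \emph{angle function} of $\Sigma$ is
$\Theta=\|N_1\|^2-\|N_2\|^2$. Its constancy on isoparametric hypersurfaces
was proved for two-dimensional factors by Urbano~\cite{urbano} and by Gao, Ma
and Yao~\cite{GMY1,GMY2}, and the analogue for $\q_\epsilon^n\times\R$ by
de Lima and Pipoli~\cite{dLP1}; see also~\cite{TXY} for a Euclidean factor.
The general statement is the main theorem of de Lima and Pipoli~\cite{dLP2}.

\begin{theorem}\label{thm:angle}
If $\Sigma\subset Q_1\times Q_2$ is a connected isoparametric hypersurface,
then $\Theta$ is constant on $\Sigma$.
\end{theorem}

The proof in~\cite{dLP2} studies the Jacobian $D(r)$ of the normal
exponential map, and divides according to whether $D$ is a polynomial. The
polynomial case requires an analysis of resonant angles, a parity lemma, and
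Schur complement computations that determine the blocks of the shape
operator, with a separate computation for a flat factor. Chen, Liu and
Yang~\cite[Sect.~7]{CLY} have since given a simpler proof, also based on
Jacobi matrices. We know that section only through excerpts, so some of our
steps may have counterparts there.

Our argument needs neither the division into cases nor any of these
computations. We write $D(r)=G(r,r)$, where $t$ in $G(r,t)$ is the time
variable of the rows belonging to one curved factor. If the angle varies, we
may choose it so that no exponential involving $t$ matches an exponential of
$D$. Then $G(0,t)\equiv1$, which is impossible for the slices of $\Sigma$ in
that factor. Three ideas are taken from~\cite{dLP2}: comparing the exponents
of $D$ at different points, separating the variables in the determinant, and
applying Cartan's obstruction to a slice. What we add is that, in this
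order, they finish the proof without any information on the rest of the
shape operator.

The function $G$ also shortens the classification results of~\cite{dLP2}.
A \emph{cylinder} is a hypersurface $\Sigma_1\times Q_2$ or
$Q_1\times\Sigma_2$, where $\Sigma_i\subset Q_i$ is complete, connected and
isoparametric. For $\epsilon_1,\epsilon_2\le0$, a \emph{horospherical
hypersurface} is a level set of $a_1b_1+a_2b_2$, where $a_1,a_2>0$ and $b_i$
is a \emph{horofunction} of $Q_i$. By this we mean an affine function with
unit gradient if $\epsilon_i=0$, and plus or minus a Busemann function if
$\epsilon_i<0$. These are the flat-horospherical and bi-horospherical
hypersurfaces of~\cite{dLP2}.

\begin{theorem}\label{thm:class1}
Let $\epsilon_1\epsilon_2\le0$. A connected oriented hypersurface
$\Sigma\subset Q_1\times Q_2$ is isoparametric if and only if it is an open
set of a cylinder or of a horospherical hypersurface. It then has constant
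principal curvatures. Moreover, $\Sigma$ is an open set of a homogeneous
hypersurface if and only if it is an open set of a horospherical hypersurface
or of a cylinder with $\Sigma_i$ homogeneous. The condition on $\Sigma_i$ is
automatic when $\epsilon_i\le0$.
\end{theorem}

For $\epsilon_1\epsilon_2>0$ we keep the hypotheses of~\cite{dLP2}. Put
$\mathcal N_i=\{n_i-1,n_i-3,\dots,1-n_i\}$ and
$\omega_i=\sqrt{-\epsilon_i}\,\|N_i\|$, for a fixed choice of the complex
square root.

\begin{theorem}\label{thm:class2}
The conclusions of Theorem~\ref{thm:class1} hold for
$\epsilon_1\epsilon_2>0$ if $\Sigma$ has a point $p$ at which either
$\Theta^2=1$, or $\Theta^2<1$ and both of the following hold:
\begin{itemize}
\item[(a)] the shape operator preserves $T_p\Sigma\cap TQ_1$ and
$T_p\Sigma\cap TQ_2$;
\item[(b)] the numbers $j\omega_1+k\omega_2$, with
$(j,k)\in\mathcal N_1\times\mathcal N_2$, are pairwise distinct.
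\end{itemize}
\end{theorem}

More complete classifications are now available in~\cite{CLY} and in the work
of Li, Tan and Yao~\cite{LTY} on $\mathbb H^m\times\mathbb H^n$. Assuming
constant angle, the latter authors factor a two-parameter Jacobi determinant
and exploit its zeros. Lemma~\ref{lem:factor} below is their factorization,
for arbitrary curvatures.

Section~\ref{sec:prelim} fixes notation and proves a lemma on slices, and
Section~\ref{sec:angle} completes the proof of Theorem~\ref{thm:angle}.
Sections~\ref{sec:constant} and~\ref{sec:class} concern only
Theorems~\ref{thm:class1} and~\ref{thm:class2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypersurfaces of $Q_1\times Q_2$}
Let $\Sigma$ be a hypersurface with unit normal $N$, shape operator
$A=-\overline\nabla N$, and $\Theta^2<1$. Set $\nu_i=\|N_i\|$, so that
\[
\nu_1=\cos\varphi,\qquad \nu_2=\sin\varphi,\qquad \Theta=\cos2\varphi,
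\qquad 0<\varphi<\pi/2 .
\]
The tangent spaces of $\Sigma$ split orthogonally as
$V_0\oplus V_1\oplus V_2$. Here $V_0$ is spanned by
$T=\nu_2^2N_1-\nu_1^2N_2$, and $V_i=T\Sigma\cap TQ_i$ has dimension $n_i-1$
for $i=1,2$. We write $A_i$ for the diagonal block of $A$ on $V_i$. With
$\omega_i=\sqrt{-\epsilon_i}\,\nu_i$ as above, let
\[
c_i(t)=\cosh(\omega_it),\qquad s_i(t)=\frac{\sinh(\omega_it)}{\omega_i},
\]
where $s_i(t)=t$ if $\omega_i=0$.

\subsection{The slices}
The geometric input is the following special case of Cartan's
formula~\cite{cartan}, which we prove directly.

\begin{lemma}\label{lem:slice}
Let $i\in\{1,2\}$. Suppose that, at every point of $\Sigma$, the function
$\det(c_i(t)I-s_i(t)A_i)$ has no zero $t\in\C$. Then $\epsilon_i\le0$, and
$A_i=\pm\omega_iI$ at every point.
\end{lemma}

\begin{proof}
An eigenvalue $\lambda$ of $A_i$ contributes the factor $c_i-\lambda s_i$,
which equals $1-\lambda t$ if $\omega_i=0$, and otherwise equals
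\begin{equation}\label{eq:factor}
\tfrac12(1-\lambda/\omega_i)\,e^{\omega_it}
+\tfrac12(1+\lambda/\omega_i)\,e^{-\omega_it}.
\end{equation}
It has a zero unless $\lambda=\pm\omega_i$. As $\lambda$ is real,
$\epsilon_i\le0$. It remains to show that, for $\epsilon_i<0$, the two signs
cannot occur at the same point.

The copy of $Q_i$ through a given point is totally geodesic. It meets
$\Sigma$ transversally in a hypersurface $L\subset Q_i$, with tangent spaces
$V_i$ and unit normal $N_i/\nu_i$. For fields $X,Y$ tangent to $L$ we have
$\la AX,Y\ra=\la\overline\nabla_XY,N_i\ra$. So the shape operator of $L$ is
$S=A_i/\nu_i$, and $S^2=-\epsilon_iI$.

Differentiating, $\nabla_XS$ anticommutes with $S$. Hence
$\la(\nabla_XS)Y,Z\ra=0$ whenever $Y$ and $Z$ lie in the same eigenspace. By
the Codazzi equation this expression is symmetric in $X,Y,Z$, and among three
eigenvectors two always share an eigenspace. Thus $\nabla S=0$, so a plane
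spanned by vectors from different eigenspaces has zero curvature in $L$. By
the Gauss equation, such a plane would have curvature $2\epsilon_i\ne0$.
Therefore $S$ has only one eigenvalue.
\end{proof}

\section{Proof of Theorem~\ref{thm:angle}}\label{sec:angle}

\subsection{The Jacobi determinant in two variables}
Let $\Sigma$ be connected, oriented and isoparametric, with $\Theta^2<1$. For
$p\in\Sigma$ and $r,t\in\C$, define on $V_0\oplus V_1\oplus V_2$
\[
B_p(r,t)=\diag\bigl(1,\,c_1(r)I,\,c_2(t)I\bigr)
-\diag\bigl(r,\,s_1(r)I,\,s_2(t)I\bigr)A,
\]
and put $G_p=\det B_p$. At $r=0$ the first $n_1$ rows are those of the
identity, so
\begin{equation}\label{eq:r=0}
G_p(0,t)=\det\bigl(c_2(t)I-s_2(t)A_2\bigr).
\end{equation}

\begin{lemma}\label{lem:D}
The entire function $D(r)=G_p(r,r)$ does not depend on $p$.
\end{lemma}

\begin{proof}
Let $\Phi^r(p)=\exp_p(rN)$. Then $d\Phi^r_p(X)=\zeta(r)$, where $\zeta$ is
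the Jacobi field along the normal geodesic with $\zeta(0)=X$ and
$\zeta'(0)=-AX$. In a parallel frame, the Jacobi equation reads $\zeta''=0$
on $V_0$ and $\zeta''=\omega_i^2\zeta$ on $V_i$. Hence $d\Phi^r_p$ has matrix
$B(r)=B_p(r,r)$. For small $r$, the parallel hypersurface has shape operator
$-B'B^{-1}$, and so its mean curvature is $-\frac{d}{dr}\log G_p(r,r)$. Since
$G_p(0,0)=1$, the isoparametric condition makes $G_p(r,r)$ locally
independent of $p$ for small $r$. Analyticity in $r$ and connectedness of
$\Sigma$ finish the proof.
\end{proof}

\subsection{The proof}
The functions $r^le^{\lambda r}$, with $l\ge0$ an integer and
$\lambda\in\C$, are linearly independent. So a finite sum
$\sum f_\lambda(r)e^{\lambda r}$ with polynomial coefficients determines the
set of those $\lambda$ with $f_\lambda\ne0$. We call them its
\emph{frequencies}.

\begin{thmone}
If $\Sigma\subset Q_1\times Q_2$ is a connected isoparametric hypersurface,
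then $\Theta$ is constant on $\Sigma$.
\end{thmone}

\begin{proof}
Order the factors so that $\epsilon_2\ne0$, and put $n=n_1+n_2$. Suppose that
$d\Theta\ne0$ at some point. There $\Theta^2<1$, since $\pm1$ are extreme
values. After shrinking, $\Sigma$ is connected and oriented, $\Theta^2<1$,
and $\varphi$ is not constant.

The entries in the last $n_2-1$ rows of $B_p$ are linear combinations of
$e^{\pm\omega_2t}$. The other entries are linear combinations of $1$, $r$ and
$e^{\pm\omega_1r}$. Therefore
\begin{equation}\label{eq:expand}
G_p(r,t)=\sum_{|k|\le n}g_{p,k}(r)\,e^{k\omega_2t},
\end{equation}
where the frequencies of each $g_{p,k}$ are among the numbers $j\omega_1$,
$|j|\le n$. In particular, $D$ has a finite set $\Lambda$ of frequencies,
which by Lemma~\ref{lem:D} is the same for all $p$.

For integers $j$ and $k\ne0$, the expression
\[
j\omega_1+k\omega_2
=j\sqrt{-\epsilon_1}\cos\varphi+k\sqrt{-\epsilon_2}\sin\varphi
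\]
is a nonconstant analytic function of $\varphi\in\R$, so it takes each value
only finitely often on $[0,\pi/2]$. Discarding finitely many values of
$\varphi$ thus leaves a nonempty open set $U\subset\Sigma$ on which
\begin{equation}\label{eq:generic}
j\omega_1+k\omega_2\notin\Lambda\cup\{0\}
\qquad\text{whenever } |j|,|k|\le2n \text{ and } k\ne0 .
\end{equation}

Fix $p\in U$ and set $t=r$ in~\eqref{eq:expand}:
\[
D(r)=\sum_{|k|\le n}g_{p,k}(r)\,e^{k\omega_2r}.
\]
No two summands share a frequency, because by~\eqref{eq:generic} the equality
$j\omega_1+k\omega_2=j'\omega_1+k'\omega_2$ forces $k=k'$. Hence every
frequency of every summand lies in $\Lambda$. By~\eqref{eq:generic} again,
$g_{p,k}=0$ for all $k\ne0$. So $G_p$ does not depend on $t$,
and~\eqref{eq:r=0} gives
\[
\det\bigl(c_2(t)I-s_2(t)A_2\bigr)=G_p(0,0)=1
\qquad\text{for all } t\in\C,\ p\in U .
\]
Lemma~\ref{lem:slice}, applied to $U$, yields $A_2=\pm\omega_2I$. But then
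this determinant equals $e^{\mp(n_2-1)\omega_2t}$, which is not constant.
This contradiction proves the theorem.
\end{proof}

\begin{remark}
When $\epsilon_2\ne0$, the proof still works if $Q_1$ is replaced by a line
or by any symmetric space of rank one. For a line, $V_1=0$. In rank one, the
Jacobi operator is parallel along geodesics, and its eigenvalues on $V_1$ are
among $\epsilon_1\nu_1^2$ and $4\epsilon_1\nu_1^2$ for a constant
$\epsilon_1$. The rows of $V_1$ then involve $e^{\pm\omega_1r}$ and
$e^{\pm2\omega_1r}$, and it suffices to double the bounds on $j$.
\end{remark}

\section{Hypersurfaces with constant angle}\label{sec:constant}

We use the following classical facts~\cite[Ch.~3]{CR}. A connected
isoparametric hypersurface of $\q_\epsilon^n$ has constant principal
curvatures and is an open set of a unique complete connected one. The latter
is homogeneous if $\epsilon\le0$.

\begin{lemma}\label{lem:examples}
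\textup{(i)} Horospherical hypersurfaces are homogeneous.
\textup{(ii)} Cylinders are isoparametric and have constant principal
curvatures. Every connected isoparametric hypersurface with
$\Theta^2\equiv1$ is an open set of a cylinder.
\textup{(iii)} A nonempty connected open set of a cylinder is an open set of
a homogeneous hypersurface if and only if $\Sigma_i$ is homogeneous.
\end{lemma}

\begin{proof}
(i) The isometries of $Q_i$ that change $b_i$ by an additive constant act
transitively on $Q_i$. Hence the pairs of them that preserve $a_1b_1+a_2b_2$
act transitively on each of its level sets.

(ii) If $\Theta\equiv1$, then $TQ_2\subset T\Sigma$. So $\Sigma$ is locally a
product $L\times W$, with $L$ a hypersurface of $Q_1$ and $W$ open in $Q_2$.
The parallels of such a product are $L_r\times W$, whose principal curvatures
are those of the parallels $L_r$ together with zeros. Thus $L\times W$ is
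isoparametric exactly when $L$ is. In that case the complete extension of $L$
is locally constant along $\Sigma$, hence constant. The case
$\Theta\equiv-1$ is symmetric.

(iii) If $\Sigma_i$ is homogeneous, so is the cylinder. Conversely, a
connected homogeneous hypersurface sharing an open set with the cylinder
lies in it, by Theorem~\ref{thm:angle} and (ii). Being complete, it is the
whole cylinder. Since at most one factor is flat, a connected group of
isometries of $Q_1\times Q_2$ acts factorwise. Projecting a connected
transitive group to $Q_i$ shows that $\Sigma_i$ is homogeneous.
\end{proof}

For the rest of this section, $\Sigma$ is connected, oriented and
isoparametric, with constant angle and $\Theta^2<1$. Differentiating
$\|N_i\|^2$ gives $\la AX,N_i\ra=0$ for all $X\in T\Sigma$. Hence $AT=0$, the
first row and column of $A$ vanish, and
\begin{equation}\label{eq:t=0}
G_p(r,0)=\det\bigl(c_1(r)I-s_1(r)A_1\bigr).
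\end{equation}

\begin{lemma}[cf.~{\cite[Prop.~2.3]{LTY}}]\label{lem:factor}
For each $p$ there is an entire function $E_p$ with
\[
G_p(r,t)=D(\nu_1^2r+\nu_2^2t)\,E_p(r-t).
\]
Consequently, if $G_p$ has a zero in $\C^2$, then it vanishes on a complex
line $t=\alpha r+\beta$ with $\alpha$ real and nonzero.
\end{lemma}

\begin{proof}
For small real $r,t$, let $\Psi_{r,t}(q)=\exp_q(rN_1+tN_2)$, $q\in\Sigma$.
Its components are the first component of $\Phi^r$ and the second component
of $\Phi^t$. Since $\la AX,T\ra=0$, the $V_0$-part of each Jacobi field in
Lemma~\ref{lem:D} is parallel. So, in a frame transported factorwise,
$d\Psi_{r,t}$ has matrix $B_p(r,t)$ at $p$, and its Jacobian is $G_p(r,t)$.

As $AT=0$, the fields $N_1$, $N_2$ and $T$ are parallel along the integral
curves of $T$. These curves are therefore ambient geodesics, and the flow of
$T$ on $\Sigma$ is $\psi_u=\Psi_{\nu_2^2u,\,-\nu_1^2u}$. With
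$h=\nu_1^2r+\nu_2^2t$ and $u=r-t$, we have $rN_1+tN_2=hN+uT$, and so
$\Psi_{r,t}=\Phi^h\circ\psi_u$. The Jacobian of $\Phi^h$ is $D(h)$ at every
point. The chain rule gives the formula with
$E_p(u)=G_p(\nu_2^2u,-\nu_1^2u)$, and it extends to $\C^2$ by analyticity.
The last assertion follows, with $\alpha=-\nu_1^2/\nu_2^2$ or $\alpha=1$.
\end{proof}

\begin{proposition}\label{prop:horo}
If no $G_p$ has a zero in $\C^2$, then $\epsilon_1,\epsilon_2\le0$ and
$\Sigma$ is an open set of a horospherical hypersurface.
\end{proposition}

\begin{proof}
By~\eqref{eq:r=0}, \eqref{eq:t=0} and Lemma~\ref{lem:slice}, we have
$\epsilon_i\le0$ and $A_i=\kappa_i\nu_iI$, where
$\kappa_i=\pm\sqrt{-\epsilon_i}$ is constant by continuity. The function $D$
is entire, of exponential type and without zeros, so $\log D$ is affine by
Hadamard's factorization theorem. Let $C$ be the block of $A$ between $V_1$
and $V_2$. With $B(r)=B_p(r,r)$,
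\[
0=(\log D)''(0)=\tr B''(0)-\tr\bigl(B'(0)^2\bigr)
=\sum_{i=1}^2(n_i-1)\omega_i^2-\|A\|^2=-2\|C\|^2 .
\]
Thus $C=0$, and the unit fields $\eta_i=N_i/\nu_i$ satisfy
\[
\overline\nabla_X\eta_i=-\kappa_i\bigl(X_i-\la X_i,\eta_i\ra\eta_i\bigr),
\qquad X=X_1+X_2\in T\Sigma .
\]
There is a horofunction $b_i$ whose gradient satisfies the same equation and
agrees with $\eta_i$ at one chosen point. By uniqueness for ordinary
differential equations along curves in $\Sigma$, we get $\eta_i=\nabla b_i$
on all of $\Sigma$. So $N=\nabla(\nu_1b_1+\nu_2b_2)$, and
$\nu_1b_1+\nu_2b_2$ is constant on $\Sigma$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:class1} and~\ref{thm:class2}}
\label{sec:class}

Homogeneous hypersurfaces are isoparametric and have constant principal
curvatures. So, by Lemma~\ref{lem:examples}, both theorems reduce to showing
that an isoparametric $\Sigma$ is an open set of a cylinder or of a
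horospherical hypersurface. Its angle is constant by Theorem~\ref{thm:angle},
and Lemma~\ref{lem:examples} settles the case $\Theta^2=1$. We may thus
assume $\Theta^2<1$. By Proposition~\ref{prop:horo}, it is enough to prove
that no $G_p$ has a zero.

\begin{proof}[Proof of Theorem~\ref{thm:class1}]
Order the factors so that $\epsilon_2\ne0$, and suppose that $G_p$ has a
zero. By Lemma~\ref{lem:factor}, it vanishes on a line $t=\alpha r+\beta$
with $\alpha\in\R\setminus\{0\}$. Adding $\mathrm i\pi/\omega_2$ to $t$
changes $G_p$ at most by a sign. Hence $G_p(r,0)$ vanishes at all the points
\[
r_k=-(\beta+k\,\mathrm i\pi/\omega_2)/\alpha,\qquad k\in\mathbb Z .
\]
By~\eqref{eq:t=0}, some factor $c_1-\lambda s_1$ vanishes at two of them.
This is impossible if $\epsilon_1=0$, when the factor is $1-\lambda r$. If
$\epsilon_1\ne0$, then~\eqref{eq:factor} shows that two zeros of the factor
differ by an integer multiple of $\mathrm i\pi/\omega_1$. So
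$\omega_1/\omega_2$ is real, that is, $\epsilon_1\epsilon_2>0$, contrary to
the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class2}]
At the given point $p$, condition (a) makes $B_p$ block diagonal, so
$G_p(r,t)=G_p(r,0)\,G_p(0,t)$. On a line $t=\alpha r+\beta$ with
$\alpha\ne0$, this is a product of two entire functions of $r$, neither of
which vanishes identically. By Lemma~\ref{lem:factor}, $G_p$ has no zeros.

For any $q\in\Sigma$, the first row of $A$ vanishes, and therefore
\[
G_q(r,t)=\sum_{(j,k)\in\mathcal N_1\times\mathcal N_2}
a_{jk}(q)\,e^{j\omega_1r+k\omega_2t},\qquad a_{jk}(q)\in\C .
\]
The $\omega_i$ are constant, so by (b) the coefficients $a_{jk}(q)$ are
determined by $G_q(r,r)=D(r)$. Hence $G_q=G_p$, and $G_q$ has no zeros
either.
\end{proof}

\end{document}
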